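\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\cal C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large A short proof of the strong approximation\\[3pt]
of three-dimensional Wiener sausages}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
{\slshape\bfseries Abstract.} Cs\'aki and Hu approximated the centered volume of the three-dimensional Wiener sausage by a Brownian motion run at time $t\log t$, with an almost sure error $o(t^{1/2}(\log t)^{1/4+\delta})$. We give a short proof of their theorem, which also lowers the error to $o(t^{1/2}(\log t)^{\delta})$. It consists of one exact stochastic integral formula, applied twice. Intersection local times and earlier fluctuation estimates for the sausage are not used.

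\medskip
{\slshape\bfseries AMS Classification.} 60F15, 60J65.
\end{quote}

\section{Introduction}

Let $B$ be a standard Brownian motion in $\R^3$ started at $0$, and let $m$ be Lebesgue measure. For a compact set $K\subset\R^3$, consider the Wiener sausage
$$ S^K(s,t)=\bigcup_{s\le u\le t}(B_u+K),\qquad 0\le s\le t. $$
We write $\C(K)$ for the Newtonian capacity, normalized so that the unit ball has capacity $2\pi$.

The volume $m(S^K(0,t))$ is almost surely equivalent to $\C(K)t$, by the theorem of Kesten, Spitzer and Whitman. Spitzer \cite{S} found the second term of its mean, and Le Gall \cite{LG} showed that its fluctuations are Gaussian, of order $\sqrt{t\log t}$. Bass and Kumagai \cite{BK} obtained an almost sure invariance principle for the range of a three-dimensional random walk. For the sausage, the corresponding result is due to Cs\'aki and Hu.

\medskip
\noindent{\bf Theorem A} (\cite{CH}, Theorem 1.1). {\it Given compact sets $K_1,\dots,K_l\subset\R^3$, one can find a real Brownian motion $\beta$ such that almost surely, for all $i\le l$ and $\delta>0$,
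$$ m(S^{K_i}(0,t))=\C(K_i)t+\frac{\C(K_i)^2}{\pi\sqrt2}\,\beta(t\log t)+o\big(t^{1/2}(\log t)^{1/4+\delta}\big). $$}

We prove the following statement, which contains Theorem A.

\begin{theorem}\label{T}
There is a real Brownian motion $\beta$, constructed from $B$ alone, with the following property. For every compact $K\subset\R^3$, almost surely, for every $\delta>0$,
$$ m(S^{K}(0,t))=\C(K)t+\frac{\C(K)^2}{\pi\sqrt2}\,\beta(t\log t)+o\big(t^{1/2}(\log t)^{\delta}\big),\qquad t\to\infty. $$
\end{theorem}

The proof in \cite{CH} starts from Le Gall's $L^2$ comparison between the sausage and the intersection local time (\cite{LG}, Theorem 3.1). It extends this comparison to $L^p$, estimates the intersection of two independent sausages, and extracts a martingale by the Tanaka--Rosen--Yor formula \cite{Y}. Almost sure bounds then come from the Garsia--Rodemich--Rumsey lemma. We need none of these ingredients, because the martingale can be read off the sausage itself. There are two steps:

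(i) Integrating the martingales $\P(x\in S^K(0,\infty)\mid{\cal F}_t)$ against a weight $\varphi(x)$ gives an exact formula for $\int_{S^K(0,t)}\varphi(x)\,dx$. For $\varphi=1$ it expresses the centered volume as a stochastic integral plus a small remainder.

(ii) After time reversal, the integrand in (i) is again an integral over the sausage. The same formula therefore shows that it is $\C(K)^2$ times a process independent of the choice of $K$, up to an error bounded in every $L^p$.

\medskip
For $\varphi=1$, the formula is an explicit continuous-time form of a known decomposition. Le Gall (\cite{LG}, Lemma 4.2) used the discrete-time version in higher dimensions to show that the limiting variance is positive; see also \cite{CSS}, Section 2.2, and \cite{AS} for a related decomposition for random walks. What shortens the proof here is the explicit integrand, together with the second use of the formula in (ii). Cutting time into blocks to gain independence is as in \cite{BK} and \cite{CH}. The use of the vector field $x/|x|$, of times of the form $\exp(k^\eta)$ and of the Dubins--Schwarz theorem follows \cite{CH}.

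Section 2 contains two elementary moment bounds. Steps (i) and (ii) are carried out in Sections 3 and 4, and Theorem \ref{T} is deduced in Section 5. We take for granted only the existence of the equilibrium measure and textbook martingale theory and stochastic calculus \cite{P,RY}.

From now on $K$ is a fixed nonempty compact set, and $({\cal F}_t)$ is the completed filtration of $B$. We put
$$ S_t=S^K(0,t),\quad S_\infty=\bigcup_t S_t,\quad T_x=\inf\{t\ge0:x\in S_t\},\quad \C=\C(K),\quad \sigma=\frac1{\pi\sqrt2}, $$
and $\jb{x}=1+|x|$. The $L^p(\P)$-norm is $\norm{\cdot}_p$. Constants $c$ and $c_p$ may depend on $K$ and may change from line to line; only $c_p$ depends on $p$. By {\it time reversal} we mean that $(B_{t-s}-B_t)_{0\le s\le t}$ is a Brownian motion, whose sausage at time $t$ is $S_t-B_t$.

\section{Moment bounds}

For $0<a<3$ we have $\sup_z\E|B_1-z|^{-a}<\infty$. Hence, by scaling,
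\begin{equation}\label{one}
\sup_{z\in\R^3}\E\jb{B_s-z}^{-a}\le c\,(1+s)^{-a/2},\qquad s\ge0,
\end{equation}
with $c$ depending on $a$. The first lemma follows from this by Kac's moment method.

\begin{lemma}\label{L:kac}
Let $a\in\{1,2,5/2\}$, and put $\gamma_1(t)=\sqrt{1+t}$, $\gamma_2(t)=\log(2+t)$, $\gamma_{5/2}(t)=1$. For all $t\ge0$ and $p\ge1$, each of the variables
$$ \int_{S_t}\jb{x}^{-a}dx,\qquad U_a(t):=\int_{S_t}\jb{x-B_t}^{-a}dx,\qquad \int_0^t\jb{B_s}^{-a}ds $$
has $L^p$-norm at most $c\,p\,\gamma_a(t)$.
\end{lemma}

\begin{proof}
The set $S^K(n,n+1)-B_n$ is independent of $B_n$ and has the law of $S_1$, and $\E\,m(S_1)<\infty$. So \eqref{one} gives
$$ \kappa:=\sup_z\E\int_{S_t}\jb{x-z}^{-a}dx\le c\,\E\,m(S_1)\sum_{0\le n\le t}(1+n)^{-a/2}\le c\,\gamma_a(t). $$
We may assume that $p$ is an integer. Then
$$ \E\Big(\int_{S_t}\jb{x}^{-a}dx\Big)^p\le p!\int\P\big(T_{x_1}\le\dots\le T_{x_p}\le t\big)\prod_{i=1}^p\jb{x_i}^{-a}\,dx_1\cdots dx_p . $$
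On this event, $x_p\in S^K(T,T+t)$ with $T=T_{x_{p-1}}$. By the strong Markov property at $T$, the integration in $x_p$ contributes a factor at most $\kappa$. By induction, the right side is at most $p!\,\kappa^p\le(p\kappa)^p$.

The second variable has the same law as the first, by time reversal. For the third, order the $p$ time variables and apply the Markov property and \eqref{one} in the same way.
\end{proof}

\begin{lemma}\label{L:tail}
For $0<u\le v$ and $p\ge1$, we have $\norm{\int_u^v|B_s|^{-2}ds}_p\le c_p+2\log(v/u)$.
\end{lemma}

\begin{proof}
Call the integral $X$. By It\^o's formula, $\log(|B_v|/|B_u|)=L+X/2$, where $L$ is the increment over $[u,v]$ of a continuous local martingale whose quadratic variation there is $X$. The exponential supermartingale gives
$$ \E\big[(|B_u|/|B_v|)^{1/2}e^{X/8}\big]=\E\,e^{-L/2-X/8}\le1 . $$
Applying the Cauchy--Schwarz inequality twice, we get
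$$ \E\,e^{X/16}\le\big(\E(|B_v|/|B_u|)^{1/2}\big)^{1/2}\le\big(\E|B_v|\;\E|B_u|^{-1}\big)^{1/4}=c\,(v/u)^{1/8}. $$
Thus the positive part of $X-2\log(v/u)$ has an exponential moment bounded uniformly in $u$ and $v$.
\end{proof}

\section{A stochastic integral formula for the sausage}

Let $G(x)=1/(2\pi|x|)$, and let $h(x)=\P(x\in S_\infty)$. This is the probability that the Brownian motion $x-B$ visits $K$. We use the following classical fact (\cite{PS}, Chapters 2 and 3): there is a measure $\mu$ on $K$ of total mass $\C$, the equilibrium measure, such that $h=G*\mu$ everywhere outside $K$ and almost everywhere on $K$.

Consequently $h$ is harmonic outside $K$. In the sense of distributions, $\frac12\Delta h=-\mu$, and $\nabla h=\nabla G*\mu$ is a locally integrable function. Moreover, for some $\rho\ge1$,
\begin{equation}\label{h}
0\le h(x)\le c\jb{x}^{-1}\quad(x\in\R^3),\qquad |\nabla h(x)-\C\,\nabla G(x)|\le c|x|^{-3}\quad(|x|\ge\rho).
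\end{equation}
For a smooth function $\varphi:\R^3\to\R$, define
$$ R_t(\varphi)=\int_{S_t}\varphi(x)\,h(x-B_t)\,dx,\qquad H_t(\varphi)=\int_{S_t}\varphi(x)\,\nabla h(x-B_t)\,dx . $$
Both processes are adapted and locally bounded. They are right-continuous, since $\bigcap_{u>t}S_u=S_t$ and translation is continuous in $L^1_{\rm loc}$.

\begin{proposition}\label{P:formula}
For every smooth $\varphi$, almost surely, for all $t\ge0$,
\begin{equation}\label{formula}
\int_{S_t}\varphi(x)\,dx=\int_0^tds\int\varphi(B_s+y)\,\mu(dy)+R_t(\varphi)+\int_0^tH_s(\varphi)\cdot dB_s .
\end{equation}
\end{proposition}

\begin{proof}
Until $B$ leaves a given ball, \eqref{formula} involves only the values of $\varphi$ on a compact set. We may therefore assume that $\varphi$ has compact support. By right-continuity it is enough to treat a fixed $t$.

By the Markov property, the process
$$ Z^x_t=\one_{\{x\in S_t\}}+\one_{\{x\notin S_t\}}\,h(x-B_t) $$
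is a right-continuous version of $\P(x\in S_\infty\mid{\cal F}_t)$. As a bounded martingale of the Brownian filtration, it is continuous and is a stochastic integral with respect to $B$. It is constant after $T_x$. Before $T_x$, the path $x-B$ stays in the open set where $h$ is harmonic, so It\^o's formula identifies the integrand:
\begin{equation}\label{Z}
Z^x_t=h(x)-\int_0^t\one_{\{x\notin S_s\}}\nabla h(x-B_s)\cdot dB_s .
\end{equation}

Since $0\le Z^x\le1$, the expected quadratic variation in \eqref{Z} is at most $1$, for every $x$. It is thus integrable against the finite measure $|\varphi(x)|\,dx$, which is the condition for the stochastic Fubini theorem (\cite{P}, Theorem IV.65). Put $w(b)=\int\varphi(x)h(x-b)\,dx$. This function is smooth, with
$$ \nabla w(b)=-\int\varphi(x)\nabla h(x-b)\,dx,\qquad \tfrac12\Delta w(b)=-\int\varphi(b+y)\,\mu(dy). $$
Integrating \eqref{Z} against $\varphi(x)\,dx$ gives
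$$ \int_{S_t}\varphi(x)\,dx+w(B_t)-R_t(\varphi)=w(0)+\int_0^t\big(\nabla w(B_s)+H_s(\varphi)\big)\cdot dB_s . $$
Subtracting It\^o's formula for $w(B_t)$ yields \eqref{formula}.
\end{proof}

Write $R_t=R_t(1)$ and $H_t=H_t(1)$. The case $\varphi=1$ reads
\begin{equation}\label{volume}
m(S_t)=\C t+R_t+M_t,\qquad M_t:=\int_0^tH_s\cdot dB_s .
\end{equation}

\section{The integrand}

Fix a smooth odd map $F:\R^3\to\R^3$ with $F(x)=x/(2\pi|x|)$ for $|x|\ge1$, and put $f=\frac12\Delta F$. Then $f(x)=-x/(2\pi|x|^3)=\nabla G(x)$ for $|x|\ge1$, and
$$ |DF(x)|\le c\jb{x}^{-1},\qquad |f(x)|\le c\jb{x}^{-2},\qquad |Df(x)|\le c\jb{x}^{-3}. $$
Define
$$ I(t)=\int_0^tf(B_s)\,ds,\qquad Y(r,s)=\int_r^sf(B_u-B_s)\,du\quad(0\le r<s). $$
These variables do not involve $K$. By time reversal,
\begin{equation}\label{rev}
\big(H_s,\;Y(r,s)\big)\ \overset{\rm law}{=}\ \Big(\int_{S_s}\nabla h(x)\,dx,\;I(s-r)\Big).
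\end{equation}

\begin{lemma}\label{L:var}
Uniformly in $t\ge0$, we have $\E|I(t)|^2=\sigma^2\log(1+t)+O(1)$.
\end{lemma}

\begin{proof}
Let $(P_r)$ be the Brownian semigroup. Since $\int_0^rP_vf\,dv=P_rF-F$, the Markov property gives
$$ \E|I(t)|^2=-2\int_0^t\E\,(f\cdot F)(B_s)\,ds+2\int_0^t\E\,(f\cdot P_{t-s}F)(B_s)\,ds . $$
The bounded function $-2f\cdot F$ differs from $\sigma^2|x|^{-2}$ by an integrable function, and $\E|B_s|^{-2}=1/s$. Hence $-2\,\E(f\cdot F)(B_s)=\sigma^2/s+O(s^{-3/2})$ for $s\ge1$, and the first term is $\sigma^2\log(1+t)+O(1)$.

Next, $P_rF(0)=0$ because $F$ is odd, and $|DP_rF|\le cr^{-1/2}$ by \eqref{one}. So $|P_rF(x)|\le c|x|r^{-1/2}$. By \eqref{one} again, the second term is bounded in absolute value by $c\int_0^ts^{-1/2}(t-s)^{-1/2}ds=c\pi$.
\end{proof}

We now use Proposition \ref{P:formula} for the second time.

\begin{proposition}\label{P:integrand}
For $p\ge2$ and $0\le r<s$,
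$$ \norm{H_s-\C^2\,Y(r,s)}_p\le c_p\Big(1+\log\frac{s}{s-r}\Big). $$
\end{proposition}

\begin{proof}
Lemma \ref{L:tail} gives $\norm{I(s)-I(s-r)}_p\le c_p(1+\log\frac s{s-r})$. In view of \eqref{rev}, it remains to prove that
\begin{equation}\label{goal}
\sup_{t\ge0}\norm{\int_{S_t}\nabla h(x)\,dx-\C^2I(t)}_p<\infty .
\end{equation}
By Lemma \ref{L:kac}, the variables
$$ \Lambda_t=1+\int_{S_t}\jb{x}^{-5/2}dx+U_{5/2}(t),\qquad W=\int_0^\infty\jb{B_s}^{-5/2}ds $$
are bounded in every $L^q$, $q<\infty$, uniformly in $t$. By \eqref{h} and the local integrability of $\nabla h$, we have $|\int_{S_t}(\nabla h-\C f)\,dx|\le c\Lambda_t$. So it suffices to show, for each coordinate $\varphi$ of $f$, that
$$ \int_{S_t}\varphi(x)\,dx-\C\int_0^t\varphi(B_s)\,ds $$
is bounded in $L^p$. We examine the three terms on the right of \eqref{formula}.

The first differs from $\C\int_0^t\varphi(B_s)\,ds$ by at most $cW$, because $|\varphi(b+y)-\varphi(b)|\le c\jb{b}^{-3}$ for $y\in K$. The second satisfies
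$$ |R_t(\varphi)|\le c\int_{S_t}\jb{x}^{-2}\jb{x-B_t}^{-1}dx\le c\Lambda_t . $$

For the third, note that the larger of $\jb{x}$ and $\jb{x-b}$ is at least $\jb{b}/2$. Hence
$$ \jb{x}^{-2}\jb{x-b}^{-2}\le c\jb{b}^{-3/2}\big(\jb{x}^{-5/2}+\jb{x-b}^{-5/2}\big). $$
Splitting the integral $H_s(\varphi)$ according to whether $|x-B_s|<\rho$ or not, we obtain
$$ |H_s(\varphi)|\le c\jb{B_s}^{-2}+c\int_{S_s}\jb{x}^{-2}\jb{x-B_s}^{-2}dx\le c\jb{B_s}^{-3/2}\Lambda_s . $$
Put $J=\int_0^\infty|H_s(\varphi)|^2ds$. H\"older's inequality for the measure $\jb{B_s}^{-5/2}ds$ gives
$$ J^p\le c_p\,W^{p-1}\int_0^\infty\jb{B_s}^{-5/2}\Lambda_s^{2p}\,ds . $$
The last integral has finite mean. Indeed, by H\"older's inequality with exponents $11/10$ and $11$, and \eqref{one} with $a=11/4$, its integrand has mean at most $c_p(1+s)^{-5/4}$. The Cauchy--Schwarz inequality now gives $\E J^{p/2}<\infty$. By the Burkholder--Davis--Gundy inequality, the third term of \eqref{formula} is bounded in $L^p$. This proves \eqref{goal}.
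\end{proof}

\section{Proof of Theorem \ref{T}}

Put $t_0=0$ and $t_k=\exp(k^{1/8})$ for $k\ge1$. We call $(t_{k-1},t_k]$ the $k$-th block. Its length satisfies $t_k-t_{k-1}\asymp t_k\,k^{-7/8}$, and $t_k/t_{k-1}\to1$.

Since $k=(\log t_k)^8$, it is enough to bound each error on the $k$-th block by $o(t_k^{1/2}k^\epsilon)$, for every $\epsilon>0$. We use the following consequence of Markov's inequality and the Borel--Cantelli lemma:
\begin{equation}\label{BC}
\text{if }\norm{\xi_k}_p\le c_p\,a_k\text{ for all }p\ge2,\text{ then a.s. }\xi_k=o(a_kk^\epsilon)\text{ for all }\epsilon>0 .
\end{equation}

For $s$ in the $k$-th block, set
$$ Y_s=Y(t_{k-1},s),\qquad \lambda(s)=1+\log\frac{s}{s-t_{k-1}} . $$
The mean value of $\lambda^2$ over this block is at most $\int_0^1(1+\log(ck^{7/8}/v))^2dv\le c\log^2(k+1)$. Therefore
\begin{equation}\label{lambda}
\int_0^{t_k}\lambda(s)\,ds\le\int_0^{t_k}\lambda(s)^2ds\le c\,t_k\log^2(k+1).
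\end{equation}
Let $N_t=\int_0^tY_s\cdot dB_s$, with quadratic variation $A_t=\int_0^t|Y_s|^2ds$. By \eqref{volume},
\begin{equation}\label{split}
m(S_t)-\C t=\C^2N_t+(M_t-\C^2N_t)+R_t .
\end{equation}
We treat the three terms in turn.

\medskip
\noindent{\bf The martingale $N$.} The variables $A_{t_k}-A_{t_{k-1}}$ are independent, since each depends only on the increments of $B$ in its own block. By \eqref{rev} and Lemma \ref{L:kac}, $\norm{Y_s}_4\le ck^{1/8}$ on the $k$-th block. So
$$ \norm{A_{t_k}-A_{t_{k-1}}}_2\le c\,(t_k-t_{k-1})\,k^{1/4}\le c\,t_k\,k^{-5/8}. $$
As $\sum k^{-5/4}<\infty$, Kolmogorov's strong law of large numbers gives $A_{t_k}-\E A_{t_k}=o(t_k)$ a.s. By \eqref{rev} and Lemma \ref{L:var},
$$ \E|Y_s|^2=\sigma^2\log(1+s-t_{k-1})+O(1)=\sigma^2\log(1+s)+O(\lambda(s)). $$
Together with \eqref{lambda}, this shows that
$$ A_{t_k}=\sigma^2t_k\log t_k+O(t_k\log^2k)\qquad\text{a.s.} $$
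In particular $A_\infty=\infty$. The Dubins--Schwarz theorem provides a Brownian motion $\beta$ such that $N_t=\sigma\beta(\sigma^{-2}A_t)$. Like $N$, it is a functional of $B$ that does not involve $K$.

The process $A$ is nondecreasing, and $t_k\log t_k-t_{k-1}\log t_{k-1}=o(t_k)$. Hence a.s., for large $k$ and all $t$ in the $k$-th block, both $\sigma^{-2}A_t$ and $t\log t$ belong to the deterministic interval
$$ \{u\ge0:\ |u-t_k\log t_k|\le t_k\log^3(k+1)\}. $$
The oscillation of $\beta$ on this interval has $L^p$-norm at most $c_p\,t_k^{1/2}\log^{3/2}(k+1)$. By \eqref{BC},
\begin{equation}\label{e1}
\sup_{t_{k-1}<t\le t_k}|N_t-\sigma\beta(t\log t)|=o(t_k^{1/2}k^\epsilon)\qquad\text{a.s.}
\end{equation}

\medskip
\noindent{\bf The difference $M-\C^2N$.} By the Burkholder--Davis--Gundy and Minkowski inequalities, Proposition \ref{P:integrand} and \eqref{lambda}, we have for $p\ge2$
$$ \Big\|\sup_{t\le t_k}|M_t-\C^2N_t|\Big\|_p^2\le c_p\int_0^{t_k}\norm{H_s-\C^2Y_s}_p^2\,ds\le c_p\,t_k\log^2(k+1). $$
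By \eqref{BC},
\begin{equation}\label{e2}
\sup_{t\le t_k}|M_t-\C^2N_t|=o(t_k^{1/2}k^\epsilon)\qquad\text{a.s.}
\end{equation}

\medskip
\noindent{\bf The remainder $R$.} By \eqref{h}, $0\le R_t\le c\,U_1(t)$. For $t\le u$ and $d=|B_u-B_t|$, we have
\begin{equation}\label{U}
U_2(t)\le(1+d)^2\,U_2(u),\qquad U_1(t)\le2\,U_1(u)+d\,U_2(t).
\end{equation}
Both inequalities follow from $S_t\subset S_u$ and $\jb{x-B_u}\le\jb{x-B_t}+d$. For the second, split the integral according to whether $\jb{x-B_t}\ge d$ or not.

Lemma \ref{L:kac} with $p=2\log n$ and Markov's inequality give $\P(U_2(n)>c\log^2n)\le n^{-2}$ for integers $n\ge2$. Thus $U_2(n)=O(\log^2n)$ a.s. The oscillation of $B$ on $[n-1,n]$ is a.s. $O(\sqrt{\log n})$, by the Gaussian tail bound. The first inequality in \eqref{U}, with $u=\lceil t\rceil$, then gives $U_2(t)=O(\log^3t)$ a.s. On the $k$-th block this is $O(k^{3/8})$.

Now use the second inequality in \eqref{U} with $u=t_k$. By Lemma \ref{L:kac} and \eqref{BC}, $U_1(t_k)=o(t_k^{1/2}k^\epsilon)$ a.s. Also by \eqref{BC}, the oscillation of $B$ on the $k$-th block is a.s. $o(t_k^{1/2}k^{-7/16+\epsilon})$. Since $3/8<7/16$,
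\begin{equation}\label{e3}
\sup_{t_{k-1}<t\le t_k}R_t=o(t_k^{1/2}k^\epsilon)\qquad\text{a.s.}
\end{equation}

Inserting \eqref{e1}, \eqref{e2} and \eqref{e3} in \eqref{split}, with $\epsilon=\delta/8$, proves Theorem \ref{T}. \hfill$\Box$

\end{document}
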